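\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\newcommand{\V}{\mathrm{V}_M}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Two integral theorems for nonnegative Ricci curvature]
{Short Proofs of Two Integral Theorems on Manifolds with Nonnegative Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of both main theorems of Chen, Xu and Zhang: the sharp mean value
inequality for superharmonic functions, with its rigidity, and the asymptotic formula for the
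weighted integral of scalar curvature on three-manifolds with nonnegative Ricci curvature and
maximal volume growth. Our proof of the formula uses neither the sharp asymptotics of the Green
function, nor information on its critical set, nor the classification of three-manifolds. It also
gives convergence in a stronger sense.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a manifold with nonnegative Ricci curvature, integrals over distance spheres and over level
sets of the Green function measure how far the metric is from being Euclidean. Chen, Xu and Zhang
\cite{CXZ} recently proved a sharp theorem about each kind of integral. The purpose of this paper
is to derive both directly from classical comparison geometry.

The first theorem goes back to Schoen and Yau \cite[Chapter 1, Proposition 2.1]{SY}, who treated
radii below the injectivity radius. We write $\omega_n$ for the volume of the Euclidean unit ball,
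and integrate over spheres with respect to $\mathcal H^{n-1}$.

\begin{theorem}[{\cite[Theorem 1.1]{CXZ}}]\label{thm 1}
Let $(M^n,g)$ be complete with $\Ric\ge0$, and let $f\not\equiv0$ be a smooth nonnegative function
on $M$ with $\Delta f\le0$. For all $q\in M$ and $r>0$,
\begin{equation}\label{eq mvi}
\frac{1}{n\omega_nr^{n-1}}\int_{\partial B_q(r)}f\le f(q).
\end{equation}
Equality for one pair $(q,r)$ forces $B_q(r)$ to be isometric to a Euclidean ball of radius $r$.
\end{theorem}

\begin{remark}
For $n\ge3$, a global version of the Schoen--Yau inequality already appears in work of Ni
\cite[Section 2]{Ni}, with a monotonicity formula and its equality case. The proof in \cite{CXZ}
shows that a spherical average, which may be discontinuous, is monotone; it uses sets of finite
perimeter and a nested interval argument. We use the familiar monotonicity argument for
\emph{solid} averages instead. Carried out along each geodesic from $q$, it bounds the spherical
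integral at every radius, and the rigidity can be read off from the same inequalities.
\end{remark}

The second theorem belongs to the search for higher-dimensional forms of the Cohn-Vossen
inequality. Yau asked whether $r^{2-n}\int_{B_q(r)}R$ stays bounded as $r\to\infty$ when
$\Ric\ge0$, where $R$ is the scalar curvature. The answer is negative even for $n=3$, by examples
of Hao--Zhu \cite{HZ} and Xu \cite{Xu-collapse}. For three-manifolds with nonnegative sectional
curvature, the limit was computed by Hu \cite{Hu} and Xu \cite{Xu-sharp}.

Under $\Ric\ge0$ there is an exact formula with a weight. Let
\[
\V=\lim_{r\to\infty}\frac{\Vol B_q(r)}{\omega_nr^n}\in[0,1];
\]
maximal volume growth means $\V>0$. For $n=3$, let $G$ be the minimal positive Green function with
pole $q$, normalized by $\Delta G=-4\pi\delta_q$, and put $b=1/G$, $b(q)=0$.

\begin{theorem}[{\cite[Theorem 1.5]{CXZ}}]\label{thm 2}
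If $(M^3,g)$ is complete with $\Ric\ge0$ and $\V>0$, then
\begin{equation}\label{eq main}
\lim_{r\to\infty}\frac1r\int_{b\le r}R\,|\nabla b|=8\pi(1-\V).
\end{equation}
\end{theorem}

\begin{remark}
The upper bound is earlier work of Xu \cite{Xu-nonpar}. We know of no previous proof of the
equality other than that of \cite{CXZ}. We prove a little more: the integral of $R$ over
$\{b=t\}$ tends to $8\pi(1-\V)$ in $L^1$ mean (Theorem \ref{thm strong}).
\end{remark}

As observed in \cite{CXZ}, the formula implies a case of Hamilton's pinching conjecture. See
\cite{LT} and the references there for the full conjecture, and \cite{HK,BMOP} for other proofs of
this case without Ricci flow.

\begin{cor}\label{cor pinching}
A complete three-manifold with $\V>0$ and $\Ric\ge\epsilon Rg\ge0$, for a constant $\epsilon>0$,
is isometric to $\mathbb R^3$.
\end{cor}

Let us explain how the proof of Theorem \ref{thm 2} is simplified. Like \cite{Xu-nonpar,CXZ}, we
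combine the Bochner formula with the Gauss--Bonnet theorem on level sets of $b$, and study the
weighted area $\A(t)=t^{-2}\int_{b=t}|\nabla b|^2$. There are four differences.
\begin{enumerate}
\item The limit of $\A$ is found in \cite{CXZ} from the sharp asymptotics of $G$ \cite{CM97,LTW}
and Colding's sharp gradient estimate \cite{Col}. We use neither. The functions $\log b$ and
$\log d(q,\cdot)$ differ by a bounded amount, and both are nearly $3$-harmonic. Their $3$-energies
therefore grow at the same rate, and this identifies the limit. This comparison is the main new
step.
\item In \cite{CXZ}, $\A$ is shown to be $C^1$ across critical levels, using a theorem on nodal
sets and the theory of finite perimeter. We need only one distributional inequality, which comes
from integrating smooth functions by parts.
\item The connectedness of level sets is deduced in \cite{CXZ} from Liu's classification
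\cite{Liu} and a study of deck groups. We apply the splitting theorem to a double cover.
\item The density of levels of positive genus is estimated separately in \cite{CXZ}. Here one
elementary inequality, \eqref{eq both}, handles all levels at once.
\end{enumerate}

Several ingredients are borrowed. The monotonicity of $\A$ and the value of its limit belong to
the theory developed in \cite{Col,CM14,AFM}. The form of the Bochner formula that we use is in
Benatti--Mantegazza--Oronzio--Pluda \cite{BMOP}; that paper and Huisken--Koerber \cite{HK} also
treat spheres and surfaces of positive genus separately. The regularization of the gradient is
standard, and is used in a similar way by Stern \cite{St}. Connectedness of level sets under
topological hypotheses is in Munteanu--Wang \cite{MW}, and the link between codimension one
homology and split double covers is in Shen--Sormani \cite{SS}.

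Section 2 proves Theorem \ref{thm 1}. Section 3 studies $\A$, and Section 4 proves Theorem
\ref{thm 2} and Corollary \ref{cor pinching}. Throughout, $M$ is connected, complete and without
boundary, $\Ric\ge0$, and $\rho=d(q,\cdot)$.

\section*{Part I. Integral of superharmonic functions}

\section{The mean value inequality and its rigidity}

Let $c(\theta)\in(0,\infty]$ be the cut distance from $q$ in the direction
$\theta\in\mathbb S^{n-1}$, and let $J(t,\theta)\,dt\,d\theta$ be the volume element in polar
coordinates. The function $J$ is continuous, $t^{1-n}J\to1$ as $t\to0$, and Bishop's comparison
theorem says that
\begin{equation}\label{eq bishop}
\partial_t(t^{1-n}J)\le0,\qquad 0<t<c(\theta).
\end{equation}
Thus $\Vol B_q(r)\le\omega_nr^n$; by Bishop's rigidity, equality holds only if the ball is
Euclidean.

For $f$ as in Theorem \ref{thm 1}, write $f(t,\theta)=f(\exp_q t\theta)$ and set
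\[
P(r)=\int_{\{c\ge r\}}(fJ)(r,\theta)\,d\theta,\qquad m(r)=\int_{B_q(r)}f=\int_0^rP(t)\,dt.
\]

\begin{lemma}\label{lem sphere ball}
For every $r>0$ we have $rP(r)\le n\,m(r)$. Equality implies $\Vol B_q(r)=\omega_nr^n$.
\end{lemma}

\begin{proof}
Put $\ell=\ell(\theta)=\min\{r,c(\theta)\}$. By \eqref{eq bishop} and $f\ge0$, we have
$\partial_t(tfJ)\le(nf+t\partial_tf)J$ for $0<t<\ell$. Hence
\begin{align*}
rP(r)&\le\int_{\mathbb S^{n-1}}\ell\cdot(fJ)(\ell,\theta)\,d\theta
\le\int_{B_q(r)}\bigl(nf+\rho\langle\nabla\rho,\nabla f\rangle\bigr)\\
&=n\,m(r)+\frac12\int_M(r^2-\rho^2)_+\,\Delta f\le n\,m(r).
\end{align*}
The equality is an integration by parts against a compactly supported Lipschitz function.

Suppose that $rP(r)=n\,m(r)$. The strong maximum principle gives $f>0$. Equality in the second
inequality then forces $J=t^{n-1}$ on $(0,\ell]$ for almost every $\theta$. Equality in the first
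now forces $c\ge r$ almost everywhere. So $\Vol B_q(r)=\omega_nr^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 1}]
The function $m$ is locally Lipschitz and $m'=P$ almost everywhere. By Lemma
\ref{lem sphere ball}, $r^{-n}m(r)$ is nonincreasing, so it is at most its limit $\omega_nf(q)$ at
$0$. Every point of $\partial B_q(r)$ has the form $\exp_q r\theta$ with $c(\theta)\ge r$. The
area formula and the lemma therefore give, for every $r>0$,
\[
\int_{\partial B_q(r)}f\le P(r)\le\frac nr\,m(r)\le n\omega_nr^{n-1}f(q).
\]
If equality holds in \eqref{eq mvi}, it holds in the lemma, and $B_q(r)$ is Euclidean.
\end{proof}

\section*{Part II. Integral of scalar curvature}

From now on $n=3$ and $\V>0$. The letter $C$ denotes positive constants depending only on
$(M,g,q)$. Besides volume comparison, we use three classical theorems on complete manifolds with
$\Ric\ge0$.
\begin{itemize}
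\item \emph{Li--Yau} \cite[Theorem 5.2]{LY}. If $\int_1^\infty t\,(\Vol B_q(t))^{-1}dt<\infty$,
then $G$ exists and is bounded above and below by positive constant multiples of
$\int_\rho^\infty t\,(\Vol B_q(t))^{-1}dt$.
\item \emph{Cheng--Yau} \cite{CY}. A positive harmonic function $w$ on $B_x(s)$ satisfies
$|\nabla\log w|(x)\le C/s$.
\item \emph{Cheeger--Gromoll} \cite{CG}. If the complement of a compact set has two unbounded
components, the manifold is isometric to $\mathbb R\times N$ with $N$ compact.
\end{itemize}

On $M\setminus\{q\}$ define
\[
u=\log b,\qquad v=|\nabla u|,\qquad\text{so that}\qquad\Delta u=v^2.
\]
Since $\V\omega_3t^3\le\Vol B_q(t)\le\omega_3t^3$, the first two theorems give
\begin{equation}\label{eq rough}
|u-\log\rho|\le C,\qquad v\le C/\rho.
\end{equation}
In particular, $b$ is proper and $|\nabla b|=bv\le C$. By Sard's theorem almost every $t>0$ is a
regular value of $b$, and then $\Sigma_t=\{b=t\}$ is a smooth closed surface. The coarea formula
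reads
\begin{equation}\label{eq coarea}
\int_M\phi\,v=\int_0^\infty\frac{dt}{t}\int_{\Sigma_t}\phi.
\end{equation}

\section{The weighted area and its limit}

Where $v>0$, let $\nu=\nabla u/v$, let $\Pi=v^{-1}\nabla^2u|_{\nu^\perp}$ be the second
fundamental form of the level set, and let $H=\tr\Pi$. Put
\[
T=\Pi-v\,g|_{\nu^\perp},\qquad Q=|T|^2+\Ric(\nu,\nu)\ge0.
\]
Set $Q=0$ where $v=0$. For regular values $t$ define
\[
\A(t)=\int_{\Sigma_t}v^2,\qquad E(t)=\int_{\Sigma_t}Q.
\]
We have $v^2=|\nabla b|\,|\nabla G|$, and the flux $\int_{\Sigma_t}|\nabla G|$ equals $4\pi$.
Hence $0\le\A\le C$.

\begin{lemma}\label{lem convex}
After a change on a null set, $\A$ is convex and nonincreasing on $(0,\infty)$. Moreover,
\begin{equation}\label{eq E}
\int_1^\infty E(t)\,\frac{dt}{t}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step (1)}. Where $v>0$ we have $\nabla^2u(\nu,\cdot)=dv$, and so
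\begin{equation}\label{eq normal}
|\nabla^2u|^2\ge|\nabla v|^2+v^2|\Pi|^2,\qquad\partial_\nu v=\Delta u-vH=v^2-vH.
\end{equation}
Since $|T|^2=|\Pi|^2-2vH+2v^2$, the Bochner formula gives
\[
\tfrac12\Delta v^2=|\nabla^2u|^2+2v^2\partial_\nu v+v^2\Ric(\nu,\nu)\ge|\nabla v|^2+v^2Q.
\]
For $\delta>0$, the function $v_\delta=\sqrt{v^2+\delta}$ is smooth on $M\setminus\{q\}$, and it
satisfies
\begin{equation}\label{eq sub}
\Delta v_\delta\ge v^2Q/v_\delta
\end{equation}
everywhere on that set. Indeed, where $v>0$ this follows from
$v_\delta\Delta v_\delta=\frac12\Delta v^2-|\nabla v_\delta|^2$ and
$|\nabla v_\delta|\le|\nabla v|$. Where $v=0$, the function $v_\delta$ attains its minimum.

\textbf{Step (2)}. Let $0\le\psi\in C_c^\infty(0,\infty)$. As $1/b$ is harmonic,
$\Delta\bigl(\psi(b)/b\bigr)=\psi''(b)\,b\,v^2$. Multiply \eqref{eq sub} by $\psi(b)/b$, integrate
by parts twice, and let $\delta\to0$ using Fatou's lemma. We obtain
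\[
\int_M\frac{\psi(b)}{b}\,Qv\le\int_M\psi''(b)\,b\,v^3,
\qquad\text{that is,}\qquad
\int_0^\infty\psi\,\frac{E}{t^2}\,dt\le\int_0^\infty\psi''\A\,dt
\]
by \eqref{eq coarea}. Thus $\A''\ge E/t^2\ge0$ as distributions, and $\A$ agrees almost everywhere
with a convex function. Being bounded on $(0,\infty)$, this function is nonincreasing. With $\A'$
its right derivative, we have for all $r>1$
\[
\int_1^rE\,\frac{dt}{t}\le\int_{(1,r]}t\,d\A'(t)=\bigl[t\A'-\A\bigr]_1^r\le\A(1)-\A'(1).
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem limit}
$\displaystyle\lim_{t\to\infty}\A(t)=4\pi\V$.
\end{lemma}

\begin{proof}
\textbf{Step (1)}. By \eqref{eq rough} there is a constant $C_0$ such that $h=u-\log\rho+C_0$ is
nonnegative and bounded. Let
\[
X=|\nabla u|\,\nabla u,\qquad Y=|\nabla\log\rho|\,\nabla\log\rho=\rho^{-2}\nabla\rho.
\]
The convexity of $\xi\mapsto|\xi|^3$ gives, almost everywhere,
\begin{equation}\label{eq convexity}
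3\langle Y,\nabla h\rangle\le v^3-\rho^{-3}\le3\langle X,\nabla h\rangle.
\end{equation}
For $r>2$, let $\eta=\eta(b)$ be $1$ for $b\in[2,r]$, zero for $b\notin(1,2r)$, and linear in $b$
on the two remaining intervals. Then $|\nabla\eta|\le2v$. By \eqref{eq rough} and
$\Vol B_q(t)\le\omega_3t^3$,
\begin{equation}\label{eq cutoff}
\int_Mh\,(|X|+|Y|)\,|\nabla\eta|\le C\int_{\{1\le b\le2\}\cup\{r\le b\le2r\}}\rho^{-3}\le C,
\end{equation}
with $C$ independent of $r$.

\textbf{Step (2)}. The field $X$ is $C^1$, and its derivative vanishes where $v=0$. Elsewhere
\eqref{eq normal} gives $\diver X=v^2(2v-H)=-v^2\tr T$. So $|\diver X|\le v^2\sqrt{2Q}$.
Integrate by parts, and use \eqref{eq cutoff}, \eqref{eq coarea}, the Cauchy--Schwarz inequality
and \eqref{eq E}:
\[
\int_M\eta\langle X,\nabla h\rangle\le C+C\int_M\eta\,v^2\sqrt Q
\le C+C\int_1^{2r}\sqrt{\A E}\,\frac{dt}{t}\le C\sqrt{\log r}.
\]
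For $Y$, polar coordinates give
\[
\int_M\langle Y,\nabla(\eta h)\rangle
=\int_{\mathbb S^2}\int_0^{c(\theta)}t^{-2}J\,\partial_t(\eta h)\,dt\,d\theta\ge0.
\]
The sign follows by integrating by parts in $t$, because $t^{-2}J$ is nonnegative and
nonincreasing, and $\eta h\ge0$ has compact support in $M\setminus\{q\}$. By \eqref{eq cutoff},
$\int_M\eta\langle Y,\nabla h\rangle\ge-C$. Now \eqref{eq convexity} yields
\begin{equation}\label{eq energies}
-C\le\int_M\eta\,v^3-\int_M\eta\,\rho^{-3}\le C\sqrt{\log r}.
\end{equation}

\textbf{Step (3)}. The limit $a=\lim_{t\to\infty}\A(t)$ exists by Lemma \ref{lem convex}, and
\[
\int_M\eta\,v^3=\int_1^{2r}\eta(t)\A(t)\,\frac{dt}{t}=(a+o(1))\log r.
\]
By \eqref{eq rough}, $\int_M\eta\rho^{-3}$ lies between the integrals of $\rho^{-3}$ over
$\{C\le\rho\le r/C\}$ and over $\{1/C\le\rho\le Cr\}$. After an integration by parts, each of these
equals
\[
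3\int_1^r\frac{\Vol B_q(t)}{t^4}\,dt+O(1)=(4\pi\V+o(1))\log r.
\]
Dividing \eqref{eq energies} by $\log r$ and letting $r\to\infty$ gives $a=4\pi\V$.
\end{proof}

\section{The asymptotic formula for scalar curvature}

\begin{lemma}\label{lem euler}
For every regular value $t$, the surface $\Sigma_t$ is connected, and either $\chi(\Sigma_t)=2$ or
$\chi(\Sigma_t)\le0$.
\end{lemma}

\begin{proof}
\textbf{Step (1)}. A connected Riemannian cover of $M$ has at least cubic volume growth, because
its balls project onto balls of $M$. It is therefore not of the form $\mathbb R\times N$ with $N$
compact. By the Cheeger--Gromoll theorem, every such cover, including $M$, has only one end.

If $\{b<t\}$ had a component missing $q$, or $\{b>t\}$ had a bounded component, the maximum
principle would give $G\equiv1/t$ on it, which is absurd. Hence $\{b<t\}$ is connected. Since $M$
has one end, $\{b>t\}$ is connected too.

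\textbf{Step (2)}. Suppose that $\Sigma_t$ has a component $\Gamma\ne\Sigma_t$. Then
$M\setminus\Gamma$ is connected, since each point of $\Sigma_t\setminus\Gamma$ lies in the
closures of both $\{b<t\}$ and $\{b>t\}$. Cut two copies of $M$ along the two-sided surface
$\Gamma$ and reglue them crosswise. The result is a connected double cover of $M$. In it, the
preimage of $\{b\le t\}$ is compact, and its complement consists of two disjoint copies of
$\{b>t\}$. This cover has two ends, contrary to Step (1).

So $\Sigma_t$ is connected, and $\chi(\Sigma_t)\le2$. Finally, $\Sigma_t$ bounds the compact
three-manifold $\{b\le t\}$, so $\chi(\Sigma_t)=2\chi(\{b\le t\})$ is even.
\end{proof}

We can now prove Theorem \ref{thm 2} in the following stronger form.

\begin{theorem}\label{thm strong}
Let $S(t)=\int_{\Sigma_t}R$ for regular values $t$. Then
\begin{equation}\label{eq strong}
\lim_{r\to\infty}\frac1r\int_1^r\bigl|S(t)-8\pi(1-\V)\bigr|\,dt=0.
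\end{equation}
In particular, \eqref{eq main} holds.
\end{theorem}

\begin{proof}
\textbf{Step (1)}. Let $K$ be the Gauss curvature of $\Sigma_t$. The Gauss equation is
$R=2K+2\Ric(\nu,\nu)-2\det\Pi$, and $\det\Pi=v^2+v\tr T+\det T$. Hence
\[
|R-2K+2v^2|=|2\Ric(\nu,\nu)-2\det T-2v\tr T|\le2Q+3v\sqrt Q.
\]
Define
\[
e(t)=S(t)-4\pi\chi(\Sigma_t)+8\pi\V.
\]
Integrating over $\Sigma_t$ and using the Gauss--Bonnet theorem, we get for almost every $t$
\[
|e|\le2|\A-4\pi\V|+2E+3\sqrt{\A E}.
\]
By \eqref{eq E} and dominated convergence,
\begin{equation}\label{eq E mean}
\frac1r\int_1^rE\,dt=\int_1^r\frac tr\cdot E\,\frac{dt}{t}\longrightarrow0.
\end{equation}
Together with Lemma \ref{lem limit} and the Cauchy--Schwarz inequality, this gives
$r^{-1}\int_1^r|e|\,dt\to0$.

\textbf{Step (2)}. On every regular level,
\begin{equation}\label{eq both}
\bigl|S(t)-8\pi(1-\V)\bigr|\le|e(t)|/\V.
\end{equation}
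Indeed, recall that $S\ge0$ and $0<\V\le1$. If $\chi(\Sigma_t)=2$, the left side equals $|e|$.
Otherwise $\chi(\Sigma_t)\le0$ by Lemma \ref{lem euler}, so $e\ge S+8\pi\V\ge\V(S+8\pi)$, while the
left side is at most $S+8\pi$.

Step (1) and \eqref{eq both} prove \eqref{eq strong}. Finally,
$\int_{b\le r}R|\nabla b|=\int_0^rS\,dt$ by the coarea formula, and $\int_0^1S\,dt$ is finite
because $|\nabla b|\le C$. This gives \eqref{eq main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor pinching}]
The pinching condition gives $0\le\epsilon S\le E$. By \eqref{eq strong} and \eqref{eq E mean},
$\V=1$. Every ball then has Euclidean volume, so $M$ is isometric to $\mathbb R^3$.
\end{proof}

\end{document}
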